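\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Exm}[thm]{Example}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sm}{\left(\smallmatrix}
\newcommand{\esm}{\endsmallmatrix\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
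\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Singular values and Borcherds products]{Singular values and Borcherds products on arbitrary modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim wrote the twisted class polynomials of the Hauptmodul of $\Gamma_0(p)^*$ as Borcherds products of nearly holomorphic forms of weight $1/2$. We determine which modular functions, of any level and genus, are Borcherds products with rational exponents. Three elementary conditions are necessary. The functions on a modular curve which satisfy them, taken modulo Borcherds products, form a group whose rank is the number of newforms of odd analytic rank at least $3$ occurring in the curve. As an application we extend Kim's product formula to genus zero groups of arbitrary level $N$, and remove the hypothesis that each of the two discriminants is a square modulo $4N$.
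\end{abstract}
\maketitle

\section{Introduction}

Let $-d<0$ be a discriminant and let $\cQ_d$ be the set of positive definite integral forms $Q=[a,b,c]$ with $b^2-4ac=-d$. Write $\alpha_Q$ for the zero of $Q(\tau,1)$ in the upper half plane $\h$. Such points are called CM points, and the values of a modular function at them are its singular values. Borcherds considered the meromorphic modular forms for $SL_2(\Z)$ with integer coefficients, leading coefficient $1$, and zeros and poles only at cusps and CM points. He proved that they are the infinite products attached to forms of weight $1/2$ which are \emph{nearly holomorphic}, that is, have poles only at cusps (\cite{B95} Theorem 14.1). He asked for an extension to higher level (\cite{B95} \S17, Problem 10), and for a converse to his lifting in general (\cite{B98} Problem 16.10). Zagier \cite{Z} found a version of these products twisted by a genus character.

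For $\beta^2\equiv-d\pmod{4N}$, let $\cQ_{d,N,\beta}$ consist of the $[a,b,c]\in\cQ_d$ with $N\mid a$ and $b\equiv\beta\pmod{2N}$. Let $p$ be a prime such that the Fricke group $\Gamma_0(p)^*$ has genus zero, with Hauptmodul $j_p^*$. Let $D>1$ and $-d<0$ be coprime fundamental discriminants, both squares modulo $4p$, and let $\chi$ be their genus character. The main theorem of Kim \cite{Kim} is the identity
\begin{equation}\label{kim}
\prod_{Q\in\cQ_{dD,p,\beta}/\Gamma_0(p)}\bigl(j_p^*(\tau)-j_p^*(\alpha_Q)\bigr)^{\chi(Q)}=\prod_{u=1}^\infty P_D(q^u)^{A^*(u^2D,d)} .
\end{equation}
Here $P_D(X)=\prod_{n\bmod |D|}(1-e^{2\pi in/|D|}X)^{(\frac Dn)}$, and the exponents are coefficients of a nearly holomorphic vector valued form of weight $1/2$.

The trace formula of \cite{Kim} was extended to arbitrary genus by Bruinier and Funke \cite{BF}. Bruinier and Ono (\cite{BO} Theorem 6.1) extended \eqref{kim} to $\Gamma_0(N)$, for twists by fundamental discriminants which are squares modulo $4N$, at the price of admitting harmonic Maass forms as input. Bruinier and Schwagenscheidt \cite{BS} proved a weak converse theorem for those products, and decided by means of central $L$-derivatives when their multiplier systems have finite order. With nearly holomorphic input, converse theorems are known for many lattices of higher rank \cite{Br}. In signature $(2,1)$ there are counterexamples (\cite{BO} \S8), one related to an example of Gross and one to a mock theta function. These results in signature $(2,1)$ concern the standard lattice of level $N$ and its twists. They do not decide which functions are lifts of nearly holomorphic forms for \emph{some} lattice.

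In this article we answer that question for all modular curves. We allow every isotropic even lattice of signature $(2,1)$, and nearly holomorphic inputs with rational coefficients. We show that a modular function which is a Borcherds product is a constant multiple of an \emph{admissible} function, meaning one with the following properties.
\begin{itemize}
\item[(a)] Its Fourier coefficients lie in a cyclotomic field, and its zeros and poles are cusps or CM points.
\item[(b)] Its divisor is \emph{balanced}: the zeros and poles in an imaginary quadratic field have the same distribution modulo $\n$ as modulo $\bar\n$, for every ideal $\n$ prime to $\bar\n$ (Definition \ref{bal}).
\item[(c)] For some $n$, its order at a cusp depends only on the image of the cusp in $\PP(\Z/n\Z)$.
\end{itemize}
Call a newform $f$ of weight $2$ and trivial character \emph{exceptional} if $L(f,s)$ vanishes at $s=1$ to odd order at least $3$. Our main result (Theorem \ref{main}) says that for every modular curve $X$ over $\Q$,
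\[
\operatorname{rank}\ \frac{\{\text{admissible functions in }\Q(X)\}}{\{\text{Borcherds products in }\Q(X)\}}=\sum_{f\text{ exceptional}}\bigl(\text{multiplicity of $f$ in }H^0(X_\C,\Omega^1)\bigr).
\]
The quotient is torsion free, so (a)--(c) characterize the Borcherds products exactly when no exceptional form occurs. For $X_0(N)$, conditions (b) and (c) are automatic. Thus we find precisely the levels to which Borcherds' theorem extends (Corollary \ref{gamma0}).

In genus zero, (a)--(c) are always sufficient, and if there is only one cusp then (a) alone suffices (Corollary \ref{genus0}). For instance, the minimal polynomial over $\Q^{\rm ab}$ of \emph{any} singular value of $j_p^*$, evaluated at $j_p^*(\tau)$, is a Borcherds product. In \S5 we deduce a formula of the shape \eqref{kim} in every level $N$, assuming only that the product $-dD$ is a square modulo $4N$ (Theorem \ref{twist}). In some of the new cases $P_{-d}$ takes the place of $P_D$. Unlike \eqref{kim}, these results do not specify the level or the denominators of the input.

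The proof starts from Borcherds' duality theorem \cite{B99}, applied to all lattices at once. The idea of treating a generating series of CM divisors as an intertwining map, and of analysing it by Waldspurger's theory, is taken from Kudla, Rapoport and Yang \cite{KRY}. Condition (b) comes from unary theta series, whose role is similar to the one they play for ternary spinor genera \cite{SP}.

\section{Preliminaries}

We use the following notation.
\begin{itemize}
\item $e(x)=\exp(2\pi ix)$, $q=e(\tau)$, and $\eta$ is the Dedekind eta function.
\item $\A$ is the ring of \emph{finite} adeles of $\Q$. We define $e$ on $\A$ through $\A/\hat\Z=\Q/\Z$.
\item $S(X)$ is the space of locally constant compactly supported functions $X\to\C$.
\item $K\subset\C$ is an imaginary quadratic field, $-d_K$ its discriminant, and $\chi_K$ its quadratic character, also regarded as a character of $\A^\times$.
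\item $f$ is a newform of weight $2$ and trivial character, and $\pi_f$ is the irreducible representation of $PGL_2(\A)$ which it generates. We call $f$ \emph{odd} if its root number is $-1$.
\end{itemize}

\subsection{Borcherds products}
Let $V$ be the space of rational forms $x=[a,b,c]$, with the quadratic form $\delta(x)=b^2-4ac$. We identify $x$ with $\sm-b&-2c\\2a&b\esm$, so that $x^2=\delta(x)$ and $G=PGL_2$ acts by conjugation. Every isotropic even lattice $L$ of signature $(2,1)$ is a lattice in $(V,r\delta)$ for some $r\in\Q_{>0}$.

Let $F$ be a nearly holomorphic form of weight $1/2$ and type $\rho_L$, with components $F_x=\sum_m c_F(m,x)q^m$ for $x\in L'/L$ and with integer coefficients. Put $F_x=0$ for $x\notin L'$. By \cite{B98} Theorem 13.3 and the correction to \cite{B99}, there is a meromorphic modular form $\Psi_F$ of weight $c_F(0,0)$ on some $\Gamma(M)$, with a character of finite order, which has the following properties. Its zeros and poles in $\h$ are CM points, and its order at the root of a positive definite $x$ is $\sum_{t>0}c_F(r\delta(tx),tx)$. If $[0,0,c_0]$, with $c_0>0$, is primitive in $L$, then near $\infty$
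\begin{equation}\label{prod}
\Psi_F(\tau)=q^{w}\prod_{b\in\Q_{>0}}\ \prod_{c\in\Q/c_0\Z}\Bigl(1-e\Bigl(\frac{b\tau+c}{c_0}\Bigr)\Bigr)^{c_F(rb^2,[0,b,c])}.
\end{equation}
For given $L$, the Weyl vector $w$ depends only on the sums $\sum_{c\in\Q/c_0\Z}F_{[0,b,c]}$. Up to constant factors, the lifting commutes with $GL_2(\Q)^+$ and with passage to sublattices.

\begin{Def}
A meromorphic modular form $\Psi$ on a congruence subgroup is a \emph{Borcherds product} if $\Psi^n$ is a nonzero constant multiple of $\Psi_F$ for some $n\ge1$, $L$ and $F$.
\end{Def}

In that case \eqref{prod} holds for $\Psi$, up to a constant, with input $F/n$. The form $\eta^{24}$ is a Borcherds product for a lattice with $r=1$, so the study of forms reduces to that of functions. For $\gamma\in SL_2(\Z)$, we let $\nu_\Psi(\gamma\infty)\in\Q$ be the exponent of $q$ in the leading term of $\Psi|\gamma$. Condition (c) means that $\nu_\Psi$ factors through some $\PP(\Z/n\Z)$.

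\subsection{CM divisors}
Let $\F$ be the field of modular functions, of all levels, with coefficients in a cyclotomic field. Then $\Aut(\F)=GL_2(\A)/\Q^\times$ (\cite{Sh} Chapter 6). A \emph{modular curve over $\Q$} is the curve $X_U$ with function field $\F^U$, where $U\subset\Aut(\F)$ is compact and open. Its noncuspidal part $Y_U$ satisfies
\[
Y_U(\C)=GL_2(\Q)\backslash(\C\setminus\R)\times GL_2(\A)/U.
\]
The geometric components are conjugate over $\Q$. The image of $\h\times\{1\}$ is the identity component.

Put $\Omega_K=\{x\in V(\A):\delta(x)=-d_K\}$. For $z\in K\cap\h$ let $x_z\in V\cap\Omega_K$ be the positive definite form with root $z$. Fix one such point $z_K$, write $x_K=x_{z_K}$, and identify $K$ with $\Q(x_K)$. Then $h\mapsto h^{-1}x_Kh$ identifies $\A_K^\times\backslash GL_2(\A)$ with $\Omega_K$, which therefore has an invariant measure $dx$.

The points of $Y_U$ with complex multiplication by $K$ are the $[z_K,h]$ with $h\in K^\times\backslash GL_2(\A)/U$. By Shimura's reciprocity law, the orbits of $\Gal(\bar\Q/K)$ on them are the orbits of $\A_K^\times$. Complex conjugation sends $[z_K,h]$ to $[\bar z_K,h]=[z_K,\iota h]$, where $\iota\in GL_2(\Q)$ anticommutes with $x_K$ and $\det\iota<0$. So the divisors on these points which are defined over $K$, taken at all levels and with complex coefficients, form the space $S(\Omega_K)$. Those defined over $\Q$ form the subspace $\cZ_K$ of even functions. We count multiplicities on $\C\setminus\R$, so that they do not depend on the level. Put
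\[
\cZ=\bigoplus_K\cZ_K .
\]
An element $Z=(Z_K)$ restricts to the divisor $\sum_K\sum_zZ_K(x_z)[z]$ on $\h$. Since the components are conjugate, this restriction determines $Z$, and every CM divisor on $\Gamma(M)\backslash\h$ defined over $\Q^{\rm ab}$ is such a restriction. In particular a function $\Psi$ satisfying (a) has a divisor $\dv\Psi\in\cZ$, in which the cusps are ignored.

Let $\n\subset\mathcal O_K$ be an ideal prime to $\bar\n$, of norm $n$. Then $\mathcal O_K/\n=\Z/n\Z$, and there is a reduction map $\PP(K)\to\PP(\Z/n\Z)$. Choose a multiple $M\ge3$ of $n$ such that $Z$ is $\Gamma(M)$-invariant, and for $v\in\PP(\Z/n\Z)$ put
\[
\deg_Z(\n,v)=\sum_{\substack{z\in\Gamma(M)\backslash(K\cap\h)\\ z\equiv v\ ({\rm mod}\ \n)}}Z_K(x_z).
\]

\begin{Def}\label{bal}
$Z$ is \emph{balanced} if $\deg_Z(\n,v)=\deg_Z(\bar\n,v)$ for all $K$, $\n$ and $v$. We write $\cZ^b$ for the space of balanced divisors.
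\end{Def}

A change of $M$ multiplies both sides by the same factor. If $Z$ is $\Gamma(N)$-invariant, it is enough to test the ideals with $n\mid N$, because $\Gamma(N)$ is transitive on each fibre of $\PP(\Z/n\Z)\to\PP(\Z/(n,N)\Z)$.

Define $\kappa=\prod_p\kappa_p:\Omega_K\to\{\pm1\}$ by $\kappa(h^{-1}x_Kh)=\chi_K(\det h)$. This function is invariant under $GL_2(\Q)^+$, and it is odd because $\det\iota<0$. For each $p\mid n$, the ideal $\n$ gives an embedding $K\to\Q_p$. Let $s_p$ be the image of $\sqrt{-d_K}$. For $x\in\Omega_K$, let $\ell_\n(x)\in\PP(\Z/n\Z)$ be the reduction of the $s_p$-eigenlines of the components $x_p$. Then $\ell_\n(x_z)=z\bmod\n$ and $\ell_\n(-x)=\ell_{\bar\n}(x)$.

\begin{lem}\label{integral}
The difference $\deg_Z(\n,v)-\deg_Z(\bar\n,v)$ is a positive multiple of
\[
\int_{\ell_\n(x)=v}Z_K(x)\kappa(x)\,dx.
\]
\end{lem}

\begin{proof}
We may assume that $d_K\mid M$ and that $Z_K$ is invariant under the principal congruence subgroup $U(M)\subset GL_2(\hat\Z)$. Let $\varphi\in S(\Omega_K)$ be $U(M)$-invariant. The group $K^\times$ acts freely on $GL_2(\A)/U(M)$, and $[z_K,h]$ lies on the identity component if and only if $\det h\in I:=\Q_{>0}\det U(M)$. So the sum of $\varphi(x_z)$ over $\Gamma(M)\backslash(K\cap\h)$ is a constant times the integral of $\varphi(h^{-1}x_Kh)$ over the $h\in K^\times\backslash GL_2(\A)$ with $\det h\in I$.

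By class field theory, the norm maps the compact group $K^\times\backslash\A_K^\times$ onto $(\ker\chi_K)/I$. Integrating over this group first, we find that the sum equals $C\int_{\kappa=1}\varphi\,dx$, with $C>0$ independent of $\varphi$. Apply this to each of the two degrees, and substitute $-x$ for $x$ in the second.
\end{proof}

\subsection{Results of Waldspurger and of Yuan, Zhang and Zhang}
Let $\tilde G$ be the metaplectic cover of $SL_2(\A)$. It acts on the space $\cS$ of cusp forms of weight $3/2$ of all levels. It also acts on $S=S(V(\A))$ by the Weil representation of the form $-\delta$, which commutes with $G(\A)$. We normalize Weil representations so that forming the theta series of a positive definite space is equivariant. There is an orthogonal decomposition
\[
\cS=\cS_0\oplus\bigoplus_K\cT_K,
\]
where $\cT_K$ consists of the series $\sum_{t\in\Q}\xi(t)\,t\,q^{d_Kt^2}$ with $\xi\in S(\A)$. Thus $\cT_K$ is the odd part of the Weil representation $S(\A)$ of the form $d_Kt^2$. We quote four results.

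\smallskip\noindent
(W1) \emph{The space $\cS_0$ is a multiplicity free sum of irreducible representations. Those which are quotients of $S$ correspond bijectively to the odd newforms $f$. If $\sigma_f$ corresponds to $f$, the largest $\sigma_f$-isotypic quotient of $S$ is $\sigma_f\otimes\pi_f$.}

\smallskip
This is a case of Waldspurger's theorem (\cite{W80,W91}, see also \cite{GI}). By that theorem, the cuspidal spectrum orthogonal to the unary theta series is the sum of the representations $\bigotimes_{v\le\infty}\theta(\pi_v^{\epsilon_v})$, where $\pi$ is cuspidal on $PGL_2$ and $\prod\epsilon_v$ is its root number. Here $\pi_v^+=\pi_v$ is lifted from $(V_v,-\delta)$, and its Jacquet--Langlands transfer $\pi_v^-$ is lifted from the anisotropic ternary space of the same discriminant. At $\infty$ the latter space is positive definite, and holomorphic weight $3/2$ corresponds to its trivial representation. So $\pi$ has weight $2$ and $\epsilon_\infty=-1$. By local dichotomy, the finite part is a quotient of $S$ exactly when every $\epsilon_p$ is $+1$. The full local theta lifts are irreducible because $\pi_p$ is tempered (\cite{GS} Theorem 8.1, together with \cite{GT}).

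\smallskip\noindent
(W2) \emph{If a form in $\sigma_f$ has a nonzero coefficient at $q^{d_K}$, then $L(f\otimes\chi_K,1)\ne0$} \cite{W80,W91}.

\smallskip\noindent
(W3) \emph{The local theta lift of the character $\chi_{K,p}\circ\det$ of $G(\Q_p)$ is the even part of the Weil representation $S(\Q_p)$ of $d_Kt^2$} \cite{W80,W91}.

\smallskip
Let $\mathcal J=\varinjlim_U{\rm Pic}(Y_{U,\bar\Q})\otimes\C$. By the Manin--Drinfeld theorem this is the limit of the spaces ${\rm Jac}(X_U)(\bar\Q)\otimes\C$. It is therefore a direct sum of irreducible representations of $GL_2(\A)$ generated by cusp forms of weight $2$. Let $\cl:S(\Omega_K)\to\mathcal J$ be the divisor class map, and let $\cl_f$ be its $\pi_f$-isotypic component. Multiplicity one for toric functionals and the general Gross--Zagier formula (\cite{YZZ} Theorems 1.2 and 1.3, for the trivial character of $\A_K^\times$) give the following.

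\smallskip\noindent
(GZ) \emph{The space $\Hom_{G(\A)}(S(\Omega_K),\pi_f)$ has dimension at most one. The map $\cl_f$ is nonzero on $S(\Omega_K)$ if and only if this space is nonzero and $L(f,s)L(f\otimes\chi_K,s)$ has nonzero derivative at $s=1$.}

\section{Vector valued cusp forms}

For $\varphi\in S$ and $m=d_Kt^2$ with $t\in\Q_{>0}$, define $Z(m,\varphi)\in\cZ_K$ by
\[
Z(m,\varphi)(x)=\tfrac12\bigl(\varphi(tx)+\varphi(-tx)\bigr).
\]
These elements span $\cZ$, since $\Omega_K$ is closed in $V(\A)$. For the moment we take $r=1$. Let $1_\mu\in S$ be the characteristic function of the closure of a coset $\mu\in L'/L$. The divisor of $\Psi_F$ on $\h$ is the restriction of
\[
Z(F)=\sum_{m>0}\sum_{\mu\in L'/L}c_F(-m,\mu)Z(m,1_\mu).
\]
Let $\cB\subset\cZ$ be the complex span of the $Z(F)$, for all $L$ and $F$. For a linear form $\lambda$ on $\cZ$, consider the formal series
\[
g_\lambda(\varphi)=\sum_{m>0}\lambda(Z(m,\varphi))q^m .
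\]

\begin{prop}\label{dual}
The map $\lambda\mapsto g_\lambda$ is a bijection from the linear forms on $\cZ/\cB$ onto $\Hom_{\tilde G}(S,\cS)$.
\end{prop}

\begin{proof}
The nearly holomorphic forms of type $\rho_L$ are spanned by those with integer coefficients \cite{McG}. By \cite{B99} Theorem 3.1, $\lambda$ therefore kills all $Z(F)$ belonging to $L$ if and only if $(g_\lambda(1_\mu))_{\mu\in L'/L}$ is a cusp form of weight $3/2$ and type $\bar\rho_L$. So $\lambda$ kills $\cB$ if and only if $g_\lambda$ maps $S$ to $\cS$ and commutes with $Mp_2(\Z)$.

For $b\in\Q$ and $t\in\Q_{>0}$, the definition gives
\begin{equation}\label{borel}
g_\lambda\bigl(e(-b\delta)\varphi\bigr)(\tau)=g_\lambda(\varphi)(\tau+b),\qquad
g_\lambda\bigl(\varphi(t\,\cdot)\bigr)(\tau)=g_\lambda(\varphi)(\tau/t^2).
\end{equation}
These identities say that $g_\lambda$ commutes with the rational upper triangular matrices with positive diagonal. Together with $SL_2(\Z)$, those matrices generate $SL_2(\Q)$. Its inverse image is dense in $\tilde G$, and both representations are smooth. Hence $\lambda$ kills $\cB$ if and only if $g_\lambda\in\Hom_{\tilde G}(S,\cS)$. Clearly $g_\lambda$ determines $\lambda$.

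Now let $g\in\Hom_{\tilde G}(S,\cS)$, and let $a_m(\varphi)$ be the coefficient of $q^m$ in $g(\varphi)$. The identities \eqref{borel} hold for $g$. Averaging the first over $b\in\frac1n\Z$ against $e(-bm)$ shows that $a_m(\varphi)$ is unchanged when $\varphi$ is multiplied by the characteristic function of $\{\delta+m\in n\hat\Z\}$. As $\varphi$ has compact support, $a_m(\varphi)$ depends only on the restriction of $\varphi$ to $\{\delta=-m\}$. The second identity gives $a_{t^2m}(\varphi)=a_m(\varphi(t\,\cdot))$. The action of the centre of $Mp_2(\Z)$ shows that $g$ kills odd functions. So $\lambda(Z(m,\varphi))=a_m(\varphi)$ defines a linear form on $\cZ$, and $g=g_\lambda$.
\end{proof}

For general $r$ the same proof applies to the series $g_\lambda(\varphi)(r\tau)$. Conjugation by $\sm r&0\\0&1\esm$ carries the Weil representation of $-\delta$ to that of $-r\delta$, and $\tau\mapsto r\tau$ preserves $\cS$. So the annihilator of $\cB$, and hence $\cB$ itself, is the same for every $r$.

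We next find the linear forms which belong to unary theta series. Fix $K$ and a prime $p$, and let $\Omega_p=\{x\in V_p:\delta(x)=-d_K\}$. We define a transform $R_p$ on $S(\Omega_p)$. If $p$ does not split in $K$, put
\[
R_p\varphi=\int_{\Omega_p}\varphi(x)\kappa_p(x)\,dx .
\]
If $p$ splits, $R_p\varphi$ is a function of the pairs $(s,\ell)$ with $s\in\Q_p$, $s^2=-d_K$ and $\ell\in\PP(\Q_p)$. Its value at $(s,\ell)$ is the integral of $\varphi$ over the affine line of those $x$ which act on $\ell$ by $s$. The Haar measures on these lines are chosen compatibly with $GL_2(\Z_p)$.

If $\Lambda:S(V_p)\to S(\Q_p)$ intertwines the Weil representations of $-\delta$ and $d_Kt^2$, then $\Lambda(\varphi)(1)$ depends only on $\varphi|_{\Omega_p}$, by the averaging argument above.

\begin{lem}\label{local}
{\rm(i)} Each of the integrals defining $R_p$ has the form $\varphi\mapsto\Lambda(\varphi)(1)$ for an intertwining map $\Lambda$.

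\noindent{\rm(ii)} If $R_p\varphi=0$, then $\Lambda(\varphi)(1)=0$ for every intertwining map $\Lambda$.
\end{lem}

\begin{proof}
Let $W=V_p\oplus\Q_p$, with the form $-\delta(x)-d_Kt^2$. A linear map $\Lambda$ is intertwining if and only if $\varphi\otimes\xi\mapsto\int\Lambda(\varphi)\xi\,dt$ is an $SL_2(\Q_p)$-invariant functional on $S(W)$.

Suppose that $p$ does not split. Then $W$ is the sum of a hyperbolic plane and an anisotropic plane $W_0$. A partial Fourier transform identifies $S(W)$ with $S(\Q_p^2)\otimes S(W_0)$, where $SL_2(\Q_p)$ acts linearly on $\Q_p^2$. A functional on $S(W_0)$ invariant under the upper unipotent group is supported on the isotropic vectors, so it is a multiple of evaluation at $0$. By Frobenius reciprocity, the invariant functionals on $S(\Q_p^2\setminus0)\otimes S(W_0)$ thus form a line. The quotient $S(W_0)$ has no nonzero invariant functional, since evaluation at $0$ is not invariant under the Fourier transform. So $\Lambda$ is unique up to a scalar.

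By (W3) there is a $\Lambda$ which maps onto the even functions and transforms under $G(\Q_p)$ by $\chi_{K,p}\circ\det$. Then $\Lambda(\varphi)(1)$ is a nonzero distribution on the orbit $\Omega_p$ with this transformation law. It is therefore a nonzero multiple of $R_p\varphi$, which proves (i) and (ii).

Suppose that $p$ splits. The isotropic planes in $W$ are the sets
\[
\{(x,t):x\text{ acts on }\ell\text{ by }st\}.
\]
Integration over an isotropic plane is an invariant functional. So integrating $\varphi$ over the $x$ which act on $\ell$ by $st$ defines an intertwining map $\varphi\mapsto\Lambda_{s,\ell}(\varphi)(t)$. This proves (i).

If $R_p\varphi=0$, all the functions $\Lambda_{s,\ell}(\varphi)$ vanish at $t=\pm1$. There are only finitely many of them, as the $GL_2(\Z_p)$-orbit of $\varphi$ is finite. Multiply $\varphi$ by the characteristic function of $\{\delta+d_K\in p^k\Z_p\}$ for large $k$. This does not change $\varphi|_{\Omega_p}$, and it makes every $\Lambda_{s,\ell}(\varphi)$ vanish identically. To prove (ii), it now suffices to show that a function $\Phi\in S(W)$ with zero integral over every isotropic plane is killed by every invariant functional.

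This is a case of a theorem of Rallis \cite{R}, and we recall the argument. A partial Fourier transform $\Phi\mapsto\hat\Phi$ identifies $S(W)$ with $S(M_2(\Q_p))$, on which $SL_2(\Q_p)$ acts by right multiplication. The hypothesis becomes
\[
\hat\Phi(0)=0,\qquad\int_{\Q_p^2}\hat\Phi(vy)\,dy=0,\qquad\int_{M_2(\Q_p)}\hat\Phi(y)e(u\det y)\,dy=0
\]
for all columns $v\ne0$ and all $u\in\Q_p$. Thus $\hat\Phi$ has integral zero on every orbit. The locus of rank one is locally the product of an orbit with an open subset of $\PP(\Q_p)$, and the locus of rank two is $\Q_p^\times\times SL_2(\Q_p)$. By subtracting functions of the form $\gamma\Phi'-\Phi'$, we can therefore make $\hat\Phi$ vanish first on the singular matrices and then everywhere.
\end{proof}

\begin{prop}\label{unary}
A divisor $Z\in\cZ$ is balanced if and only if $\lambda(Z)=0$ for every linear form $\lambda$ on $\cZ/\cB$ with $g_\lambda(S)\subset\bigoplus_K\cT_K$. The space $\cZ^b$ is stable under $G(\A)$, and no $\pi_f$ is a quotient of $\cZ/\cZ^b$.
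\end{prop}

\begin{proof}
Both conditions can be tested for one $K$ at a time. So let $Z=\varphi|_{\Omega_K}$ with $\varphi\in S$ even. The signatures of $-\delta$ and $d_Kt^2$ are $-1$ and $1$. Comparing the actions of the centre of $Mp_2(\Z)$, we see that every intertwining map $\Lambda:S\to S(\A)$ sends even functions to odd ones. Hence the numbers $\lambda(Z)$ in question are the numbers $2\Lambda(\varphi)(1)$.

Write $Z$ as the product of a function $Z_\Sigma$ on $\prod_{p\in\Sigma}\Omega_p$ and the characteristic functions of the integral points of $\Omega_p$ for $p\notin\Sigma$, where $\Sigma$ is a large finite set of primes. Put $R=\bigotimes_{p\in\Sigma}R_p$. The kernel of $R$ is the sum of the subspaces $\ker R_p\otimes\bigotimes_{p'\ne p}S(\Omega_{p'})$. If the data away from $p$ are fixed, $\Lambda$ gives a local intertwining map. So Lemma \ref{local}(ii) shows that $RZ_\Sigma=0$ implies $\Lambda(\varphi)(1)=0$ for all $\Lambda$.

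Conversely, choose at each $p$ one of the maps of Lemma \ref{local}(i). For $p\notin\Sigma$ it sends the characteristic function of $V(\Z_p)$ to an $SL_2(\Z_p)$-invariant function which is nonzero at $1$. This function is a multiple of the characteristic function of $\Z_p$. After scaling, the tensor product of the local maps is thus a global $\Lambda$. Hence $RZ_\Sigma=0$ if all $\Lambda(\varphi)(1)$ vanish.

Fix a root $s_p$ for each split $p\in\Sigma$. Map $\Omega_K$ to the product of the $\PP(\Q_p)$ over these primes by taking $s_p$-eigenlines. By the Iwasawa decomposition, the image of the measure $Z\kappa\,dx$ has the locally constant density $RZ_\Sigma((s_p),\cdot)$, up to a positive factor. Since $\Sigma$ may be enlarged at will, Lemma \ref{integral} shows that $RZ_\Sigma=0$ if and only if $Z$ is balanced.

This proves the first assertion, and stability under $G(\A)$ follows from it. If $p$ is inert in $K$, then $R_p$ is invariant under $SL_2(\Q_p)$. So this group acts trivially on $\cZ_K/(\cZ_K\cap\cZ^b)$, whereas it acts nontrivially on every $\pi_f$.
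\end{proof}

Let $f$ be odd, and apply Proposition \ref{dual} to the composites of $S\to\sigma_f\otimes\pi_f$ with the linear forms on $\pi_f$. We find that this map has the form
\[
\varphi\longmapsto\sum_{m>0}\Pi_f(Z(m,\varphi))\,q^m
\]
for a nonzero $G(\A)$-equivariant map $\Pi_f:\cZ\to\pi_f$.

\begin{thm}\label{structure}
We have $\cB\subset\cZ^b$, and the maps $\Pi_f$ induce an isomorphism
\[
\cZ^b/\cB\ \cong\ \bigoplus_{f\text{ \rm odd}}\pi_f .
\]
\end{thm}

\begin{proof}
By (W1) and Propositions \ref{dual} and \ref{unary}, $\cB$ is the intersection of $\cZ^b$ with the kernels of all the $\Pi_f$. A given $Z$ is fixed by an open subgroup, which has nonzero invariants in only finitely many $\pi_f$. So $\cZ^b/\cB$ embeds in the direct sum. Each $\Pi_f$ is nonzero on $\cZ^b$, because $\pi_f$ is not a quotient of $\cZ/\cZ^b$. As the $\pi_f$ are irreducible and pairwise inequivalent, the embedding is onto.
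\end{proof}

\section{The converse theorem}

To pass from divisors to functions, we must find the principal divisors in Theorem \ref{structure} and account for the cusps. A power of $\Psi_F$, divided by a power of $\eta^{24}$, lies in $\F$. So $\cl$ vanishes on $\cB$.

\begin{prop}\label{class}
The kernel of $\cl$ on $\cZ^b/\cB$ is the sum of the $\pi_f$ with $f$ exceptional.
\end{prop}

\begin{proof}
The kernel is a subrepresentation, so it is the sum of certain $\pi_f$ with $f$ odd. It contains $\pi_f$ if and only if $\cl_f$ vanishes on $\cZ^b$. By the last assertion of Proposition \ref{unary}, this happens if and only if $\cl_f$ vanishes on $\cZ$.

If $L'(f,1)=0$, then $L(f,s)L(f\otimes\chi_K,s)$ has a multiple zero at $s=1$ for every $K$, and $\cl_f=0$ by (GZ).

Suppose that $L'(f,1)\ne0$. Choose $K$ such that $\Pi_f$ is nonzero on $\cZ_K$. By (W2) we have $L(f\otimes\chi_K,1)\ne0$, so the product of the two $L$-functions has a simple zero. By (GZ), the space $\Hom_{G(\A)}(S(\Omega_K),\pi_f)$ is spanned by the composite of $\Pi_f$ with the projection onto even functions, and $\cl_f$ is nonzero on $S(\Omega_K)$. The first fact shows that $\cl_f$ kills odd functions. It is therefore nonzero on $\cZ_K$.
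\end{proof}

\begin{lem}\label{cusps}
Every Borcherds product satisfies {\rm(c)}. A function $\Psi$ satisfying {\rm(a)} and {\rm(c)} is a Borcherds product if and only if $\dv\Psi\in\cB$, and then one can take $r=1$.
\end{lem}

\begin{proof}
Passing to a sublattice, we may assume that $L$ consists of the forms with coefficients in $M\Z$. The group $SL_2(\hat\Z)$ acts on $L'/L$ through some $SL_2(\Z/n\Z)$. An element of $\Gamma_0(n)$ then acts like an upper triangular matrix. So for each $b$ it permutes the cosets of the forms $[0,b,c]$, and it does not change the Weyl vector of any input. Now $\nu_{\Psi_F}(\gamma\infty)$ is the Weyl vector of $\gamma^{-1}F$. It therefore depends only on $\gamma\Gamma_0(n)$, which proves (c).

For an integral matrix $\gamma$ of positive determinant, $\eta^{24}|\gamma$ is a Borcherds product. Its order at the cusp given by a primitive vector $v\in\Z^2$ is
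\[
\nu_\gamma(v)=\gcd(\gamma v)^2/\det\gamma ,
\]
where the gcd is that of the two entries. For $\gamma=\sm1&0\\0&k\esm$ this equals $\gcd(v_1,k)^2/k$. By M\"obius inversion over $k\mid n$, the characteristic function of $\{v:n\mid v_1\}$ is a rational combination of these functions. Translating by $SL_2(\Z)$, we see that the $\nu_\gamma$ span all rational valued functions on all the sets $\PP(\Z/n\Z)$.

If $\Psi$ is a Borcherds product, then $\dv\Psi\in\cB$ by definition. Conversely, suppose that $\dv\Psi\in\cB$. As $\dv\Psi$ and the $Z(F)$ are rational valued, $k\dv\Psi=Z(F)$ for some $k\ge1$ and some $F$ with $r=1$. The form $\Psi^k/\Psi_F$ has no zeros or poles in $\h$ and satisfies (c). Dividing a power of it by suitable powers of the forms $\eta^{24}|\gamma$, we obtain a modular form with no zeros or poles at all. By the valence formula it is constant.
\end{proof}

\begin{thm}\label{main}
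{\rm(i)} Every modular function which is a Borcherds product is a constant multiple of an admissible function.

\noindent{\rm(ii)} An admissible function $\Psi$ is a Borcherds product if and only if $\Pi_f(\dv\Psi)=0$ for every exceptional $f$.

\noindent{\rm(iii)} Let $X_U$ be a modular curve over $\Q$. The group of admissible functions in $\Q(X_U)$, modulo the Borcherds products in $\Q(X_U)$, is torsion free of rank
\[
\sum_{f\text{ \rm exceptional}}\dim\pi_f^U .
\]
\end{thm}

\begin{proof}
In (i), condition (a) follows from \eqref{prod} and the description of the divisor of $\Psi_F$. Condition (b) follows from $\cB\subset\cZ^b$, and (c) from Lemma \ref{cusps}. Since $\cl(\dv\Psi)=0$, part (ii) follows from Theorem \ref{structure}, Proposition \ref{class} and Lemma \ref{cusps}.

By Lemma \ref{cusps}, the map $\dv$ embeds the quotient in (iii) into the kernel of $\cl$ on $(\cZ^b/\cB)^U$. By Proposition \ref{class} this kernel has the stated dimension. The spaces $\cZ^b$ and $\cB$ and the map $\cl$ are defined over $\Q$. So it remains to show that if $Z\in(\cZ^b)^U$ is rational valued and $\cl Z=0$, then a multiple of $Z$ is the divisor of an admissible function in $\Q(X_U)$.

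Take the cusp of the $j$-line, which is the divisor of $\eta^{24}$, and add up its finitely many translates under $U$. This gives a cuspidal divisor $E$ on $X_U$, with rational multiplicities, which is defined over $\Q$ and has positive degree. Since $GL_2(\A)=GL_2(\Q)^+GL_2(\hat\Z)$, its orders on the identity component are given by a sum of functions $\nu_\gamma$, and so satisfy (c). For a suitable $t\in\Q$, the divisor $Z-tE$ has degree zero on each of the conjugate components. Its class is torsion, by $\cl Z=0$ and the Manin--Drinfeld theorem. By Hilbert's Theorem 90, a multiple of it is the divisor of a function in $\Q(X_U)$. This function is admissible.
\end{proof}

\begin{cor}\label{gamma0}
For $N\ge1$ the following are equivalent.
\begin{itemize}
\item[(i)] Every modular function on $\Gamma_0(N)$ with rational Fourier coefficients, whose zeros and poles are cusps or CM points, is a Borcherds product.
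\item[(ii)] No newform of level dividing $N$ is exceptional.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem \ref{main}(iii), we need only check (b) and (c) for such a function. Let $p$ ramify in $K$, and choose a diagonal $h\in GL_2(\Z_p)$ with $\chi_K(\det h)=-1$. Conjugation by $h$ preserves $Z_K$, $\ell_\n$ and $dx$, and changes the sign of $\kappa$. So the integrals in Lemma \ref{integral} vanish, which gives (b). The cusps $a/c$ with a given value of $(c,N)$ are conjugate over $\Q$ and have the same width, which gives (c).
\end{proof}

For example, (i) fails for $N=5077$, because there is an elliptic curve of that conductor with analytic rank $3$ \cite{BGZ}.

\begin{cor}\label{genus0}
Let $\Gamma\subset PSL_2(\R)$ have genus zero and contain some $\Gamma(M)$ with finite index. Then every admissible modular function on $\Gamma$ is a Borcherds product. If $\Gamma$ has only one cusp, every modular function on $\Gamma$ satisfying {\rm(a)} is a Borcherds product.
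\end{cor}

\begin{proof}
Let $\Psi$ be nonconstant and let $U$ be its stabilizer in $\Aut(\F)$. This group is open, and it is compact because $\F$ is algebraic over $\Q(\Psi)$. It contains $\Gamma$, so the identity component of $X_U$ has genus zero, and so do its conjugates. Hence $\pi_f^U=0$ for all $f$, and Theorem \ref{main}(iii) applies.

Suppose that $\Gamma$ has one cusp. The orders of $\Psi$ at the cusps are then proportional to those of the norm of $\eta^{24}$ from $\Gamma\cap PSL_2(\Z)$ to $\Gamma$. This gives (c). For (b), consider the image of $Z_K\kappa\,dx$ on $\prod\PP(\Q_p)$, as in the proof of Proposition \ref{unary}. This measure is $\Gamma$-invariant, so the sign of its locally constant density is constant on $\Gamma$-orbits. The orbit $\PP(\Q)$ is dense, so the sign is constant. The total mass is zero, since $Z_K$ is even and $\kappa$ is odd. Hence the measure vanishes.
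\end{proof}

In particular, if $P\in\C[X]$ is monic and $\Gamma_0(p)^*$ has genus zero, then $P(j_p^*)$ is a Borcherds product if and only if $P\in\Q^{\rm ab}[X]$ and all its roots are singular values of $j_p^*$. With two cusps, condition (b) is already a real restriction.

\begin{Exm}
Let $j_2=(\eta(\tau)/\eta(2\tau))^{24}$ and $z=(-1+\sqrt{-7})/4$. The function $j_2(\tau)-j_2(z)$ on $\Gamma_0(2)$ has coefficients in $\Q(\sqrt{-7})$ and satisfies (a) and (c). Let $\n=(1/z)$, an ideal of norm $2$. Every zero of the function reduces to $\infty$ modulo $\n$, and none does so modulo $\bar\n$. So no power of it is the lift of a nearly holomorphic form, for any lattice.
\end{Exm}

\section{Twisted products of singular values}

Let $\Gamma$ be a group of genus zero containing $\Gamma_0(N)$ with finite index, with a Hauptmodul $j_\Gamma\in q^{-1}+\Q[[q]]$. All the groups of monstrous moonshine are of this kind. Let $D>1$ and $-d<0$ be coprime fundamental discriminants with genus character $\chi$, and suppose that $\beta^2\equiv-dD\pmod{4N}$. We put $K=\Q(\sqrt{-dD})$ and
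\[
\cH(\tau)=\prod_{Q\in\cQ_{dD,N,\beta}/\Gamma_0(N)}\bigl(j_\Gamma(\tau)-j_\Gamma(\alpha_Q)\bigr)^{\chi(Q)} .
\]
The Heegner points $\alpha_Q\in X_0(N)$ in this product are permuted simply transitively by the Galois group of the Hilbert class field of $K$. An element $\sigma$ of that group multiplies $\chi(Q)$ by $\sigma(\sqrt D)/\sqrt D$ (see \cite{GKZ}). So $\sum\chi(Q)=0$, and $Z_0=\sum\chi(Q)[\alpha_Q]$ is defined over $\Q(\sqrt D,\sqrt{-d})$.

\begin{lem}\label{adm}
The function $\cH$ is admissible.
\end{lem}

\begin{proof}
Condition (a) has just been seen. Condition (c) holds because $\cH$ has no zeros or poles at the cusps. The divisor of $\cH$ is the sum of the translates of $Z_0$ under $\Gamma/\Gamma_0(N)$. Since $\cZ^b$ is stable under $G(\A)$, it suffices to show that $Z_0$ is balanced, and we may assume that the norm $n$ of $\n$ divides $N$.

Let $p^k$ exactly divide $n$, with $k\ge1$. As $p$ splits in $K$, we have $p\nmid\beta$. A form $Q=[a,b,c]\in\cQ_{dD,N,\beta}$ is congruent to $Y(bX+cY)$ modulo $p^k$. So one of its $p$-adic roots is integral and the other is congruent to $\infty$ modulo $p^k$. Since $2a\alpha_Q+b=\sqrt{-dD}$, the image of $\alpha_Q$ is the integral root exactly when $s_p\equiv\beta\pmod{2p}$. This condition does not depend on $Q$.

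Hence all the $\alpha_Q$ reduce modulo $\n$ into a single $\Gamma_0(N)$-orbit in $\PP(\Z/n\Z)$. Their stabilizers are trivial, since $dD>4$. So for each $v$, all classes $Q$ contribute the same number of points to $\deg_{Z_0}(\n,v)$. This degree is therefore a multiple of $\sum\chi(Q)=0$. The same applies to $\bar\n$.
\end{proof}

Put $\varepsilon=\chi([N,\beta,(\beta^2+dD)/4N])$. Let $\Delta=D$ if $\varepsilon=1$, and $\Delta=-d$ if $\varepsilon=-1$. Under the hypotheses of \eqref{kim} we have $\varepsilon=1$.

\begin{thm}\label{twist}
The function $\cH$ is a Borcherds product. If $\Gamma$ contains the Fricke involution $W_N$, there are nearly holomorphic forms $h_u=\sum_mA_u(m)q^m$ of weight $1/2$, with rational coefficients and depending periodically on $u\in\Z$, such that
\[
\cH(\tau)=\prod_{u=1}^\infty P_\Delta(q^u)^{A_u(u^2|\Delta|)} .
\]
In particular $\sum_Q\chi(Q)j_\Gamma(\alpha_Q)=\sqrt\Delta\,A_1(|\Delta|)$.
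\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{adm} and Corollary \ref{genus0}. Suppose that $W_N\in\Gamma$. The complex conjugate of $j_\Gamma(\alpha_{[a,b,c]})$ is then $j_\Gamma(\alpha_{[cN,b,a/N]})$. The form $[a,b,c]$ is the composite of $[N,b,ac/N]$ and $[a/N,b,cN]$, so $\chi([cN,b,a/N])=\varepsilon\chi([a,b,c])$. Thus complex conjugation of the coefficients sends $\cH$ to $\cH^\varepsilon$. Together with the action of $\Gal(\bar\Q/K)$, this shows that the coefficients of $\log\cH$ lie in $\Q\sqrt\Delta$.

By Lemma \ref{cusps}, $\cH$ is given by \eqref{prod} with $w=0$, $r=1$, an input $F$ with rational coefficients, and $L$ the lattice of forms with coefficients in some $M\Z$. Thus
\begin{equation}\label{log}
\log\cH=-\sum_{b>0}\ \sum_{c\in\frac1{4M}\Z/M\Z}c_F(b^2,[0,b,c])\sum_{k\ge1}\frac{e(kc/M)}k\,q^{kb/M}.
\end{equation}
Let $M'=4M^2|\Delta|$, and let $\pr$ be the Galois equivariant projection of $\Q(e(1/M'))$ onto $\Q\sqrt\Delta$. The function $k\mapsto\pr(e(kc/M))$ on $\Z/M'\Z$ is multiplied by $(\frac\Delta t)$ when $k$ is multiplied by a unit $t$. Such a function is determined by its values at the divisors $l$ of $M'$, and it vanishes at $l$ unless $|\Delta|$ divides $M'/l$. By triangularity there are rational numbers $y(c,l)$ with
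\[
\pr(e(kc/M))=\sqrt\Delta\sum_{l\mid(k,4M^2)}y(c,l)\Bigl(\frac{\Delta}{k/l}\Bigr).
\]
The Gauss sum gives $\log P_\Delta(X)=-\sqrt\Delta\sum_{k\ge1}(\frac\Delta k)X^k/k$. Applying $\pr$ to \eqref{log}, we therefore get
\[
\log\cH=\sum_{u\in\Q_{>0}}\Bigl(\sum_{c,l}\frac{y(c,l)}l\,c_F\bigl((Mu/l)^2,[0,Mu/l,c]\bigr)\Bigr)\log P_\Delta(q^u).
\]
The least nonintegral $u$ with a nonzero inner sum would contribute a term $q^u$ to $\log\cH$. So only integers $u$ occur. We may now take
\[
h_u(\tau)=\sum_{c,l}\frac{y(c,l)}l\,F_{[0,Mu/l,c]}\bigl(l^2|\Delta|\tau/M^2\bigr),
\]
which depends only on $u$ modulo $4M^2$. The last assertion follows by comparing coefficients of $q$.
\end{proof}

\begin{Exm}
Take $\Gamma=\Gamma_0(2)^*$, $D=5$, $d=3$ and $\beta=1$. Neither $5$ nor $-3$ is a square modulo $8$. The classes are $[4,1,1]$ and $[2,1,2]$, with $\chi=1$ and $\chi=-1$, so $\Delta=-3$. Here the input can be written down.

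Let $L=\{[6a,12b,3c]:a,b,c\in\Z\}$ and $r=1/24$. Then $L'=\{[2a,b,c]:a,b,c\in\Z\}$ and $L'/L=\Z/4\Z\times\mathbb F_3^3$. For $x=[2a,b,c]$ put $\varphi(x)=(\frac{-4}b)(\frac{-3}n)$ if $3\mid\delta(x)$ and $x$ represents some $n\not\equiv0$ modulo $3$, and put $\varphi(x)=0$ otherwise. The odd functions on $\Z/4\Z$ form a line. So do the functions on $\mathbb F_3^3$ which transform under $GL_2(\mathbb F_3)$ by the quadratic character of the determinant. Hence $\varphi$ is an eigenvector of $\rho_L$. Its eigenvalue under $\tau\mapsto\tau+1$ is $e(3/8)$, so its character is that of $\eta^{-15}$. We can therefore take $F=\varphi\cdot E_4^2/\eta^{15}$, where $E_4$ is the normalized Eisenstein series of weight $4$ and
\[
E_4^2/\eta^{15}=\sum_na(n)q^{n/8}=q^{-5/8}+495q^{3/8}+\dots+32485860q^{27/8}+\cdots .
\]
The lift has weight $0$, the same divisor on $\h$ as $\cH$, and $w=0$. As $\Gamma_0(2)$ has only two cusps, it equals $\cH$. With $j_2^*=q^{-1}+4372q+\cdots$, formula \eqref{prod} reads
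\[
\frac{2j_2^*(\tau)+1+495\sqrt{-3}}{2j_2^*(\tau)+1-495\sqrt{-3}}
=\prod_{u=1}^\infty P_{-3}(q^u)^{-(\frac{-4}u)a(3u^2)}
=P_{-3}(q)^{-495}P_{-3}(q^3)^{32485860}\cdots .
\]
\end{Exm}

\end{document}
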